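# Linear pseudogap of the periodic nonuniform spin-½ isotropic XY chain on a deformable lattice in a random Lorentzian transverse field

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the adiabatic spin-Peierls problem for the periodic nonuniform spin-½ isotropic XY chain in a random Lorentzian transverse field. No ansatz is made for the lattice distortion: every bond relaxes in the given realization of the field. For any period, lattice stiffness, mean field and nonzero strength of disorder, we prove that the fraction of magnon levels with $|E|\le\varepsilon$ is of exact order $\varepsilon^2$. Thus randomness never closes the Peierls gap completely, but turns it into a linear pseudogap. We give a closed formula that bounds the slope of the density of states from above. It is the exact slope if the bare couplings have an arbitrarily narrow distribution with a density. The consequences for low-temperature thermodynamic quantities are discussed.

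## 1. Introduction

The spin-½ isotropic XY chain is a standard testing ground for the interplay of magnetism, lattice distortion and disorder. It is equivalent to free fermions,$^{1}$ and its averaged density of states can be found exactly when the transverse field is Lorentzian.$^{2,3}$ Derzhko, Richter and Zaburannyi$^{4}$ extended this solution to periodically modulated chains and applied it to the spin-Peierls instability.$^{5}$ They compared the averaged energies of the uniform and dimerized lattices and found that a sufficiently strong random field restores the uniform one. They also pointed out that randomness calls for more general distortions.

This restriction matters. For a non-random periodic distortion the averaged density of states is positive at zero energy, however weak the disorder. The lattice of a given sample, however, responds to the fields actually present in it. The couplings then become nonlocal functions of all the fields, and the averaging of Refs. 2–4 no longer applies.

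Without disorder and at zero field, unrestricted distortions have been treated rigorously.$^{6-8}$ Long-period distortions in a uniform field were examined numerically in Ref. 9, and kinks induced by weak bond disorder were studied in Ref. 10. The idea that a deformable lattice expels localized levels from the Fermi energy is due to Anderson.$^{11}$ It was developed for the Holstein model in a mean-field approximation.$^{12}$ Rigorous bounds on the density of states of self-consistent random operators were obtained in Refs. 15 and 16, in regimes where the self-consistent term is a controlled perturbation. We know of no earlier determination of the low-energy density of states of the relaxed chain.

In the present paper we determine it for all values of the parameters. Three familiar ideas enter the derivation:

- testing a ground state against the addition of one particle, as in the Coulomb gap argument$^{13}$ and in Hartree–Fock theory;$^{14}$
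- using the concavity of the energy in the random parameters;$^{17}$
- cutting a chain at large random potentials.$^{18}$

The results are stated in Section 2. Section 3 contains inequalities valid in every ground state. The upper and lower bounds are proved in Sections 4 and 5. Section 6 deals with thermodynamic quantities.

## 2. Periodic nonuniform chain on a deformable lattice

Consider an open chain with the Hamiltonian

$$H=\sum_{n=1}^{N}\Omega_ns_n^z+2\sum_{n=1}^{N-1}t_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right),\qquad t_n=I_n(1+\delta_n).\tag{1}$$

The fields are independent, with densities

$$p_n(\Omega)=\frac1\pi\,\frac{\Gamma_n}{(\Omega-\Omega_{0n})^2+\Gamma_n^2},\qquad\Gamma_n>0,\tag{2}$$

where $\Omega_{0n}$ and $\Gamma_n$ have an arbitrary period $q$. The bare couplings satisfy $0<I_{\min}\le I_n\le I_{\max}$. They are independent of each other and of the fields, and their laws have period $q$. The non-random couplings of Ref. 4 are included as a special case.

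For each realization we choose real numbers $\delta_n$ that minimize the ground state energy of (1) plus the elastic energy $\alpha\sum_n\delta_n^2$, with $\alpha>0$. As in Ref. 6, the length of the chain is free. A pressure term $f\sum_n\delta_n$ with $f<2\alpha$ only rescales $I_n$ and $\alpha$. If there are several minimizers, any measurable choice is allowed.

The Jordan–Wigner transformation gives $H=\sum h_{nm}c_n^+c_m-\frac12\sum\Omega_n$. Here $h$ is tridiagonal, with $h_{nn}=\Omega_n$ and $h_{n,n+1}=h_{n+1,n}=t_n$. Let $\overline{\rho(E)}$ be its random-averaged density of states per site at the optimal distortion. We denote by $\nu_+(\varepsilon)$ and $\nu_-(\varepsilon)$ the upper and lower limits, as $N\to\infty$, of

$$\int_{-\varepsilon}^{\varepsilon}\overline{\rho(E)}\,dE=\frac1N\,\overline{\#\{\text{eigenvalues of }h\text{ in }[-\varepsilon,\varepsilon]\}}.$$

Put

$$A=\frac1q\sum_{n=1}^qA_n,\qquad A_n=\frac{\alpha}{\pi^2}\,\frac{\Gamma_{n-1}\Gamma_n\Gamma_{n+1}}{\Omega_{0n}^2+\Gamma_n^2}\;\overline{I_{n-1}^{-2}}\;\overline{I_n^{-2}}.\tag{3}$$

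Our main results are the following. They hold for all $q$, $\alpha>0$, $\Omega_{0n}$ and $\Gamma_n>0$.

**(i)** $\displaystyle\limsup_{\varepsilon\to0}\nu_+(\varepsilon)/\varepsilon^2\le A$.

**(ii)** $\displaystyle\liminf_{\varepsilon\to0}\nu_-(\varepsilon)/\varepsilon^2>0$.

**(iii)** If the law of each $I_n$ has a density, then $\displaystyle\lim_{\varepsilon\to0}\nu_\pm(\varepsilon)/\varepsilon^2=A$.

Statement (iii) says that $\overline{\rho(E)}\simeq A|E|$ in the integrated sense. For a chain with uniform parameters and non-random $I$, formula (3) reads

$$A=\frac{\alpha\,\Gamma^3}{\pi^2I^4(\Omega_0^2+\Gamma^2)}.$$

These results should be compared with those for a non-random periodic lattice. There the averaged Green function at zero energy is $\overline G=(i\Gamma-h_0)^{-1}$, where $\Gamma=\mathrm{diag}(\Gamma_n)$ and $h_0$ contains the mean fields.$^{4}$ Since $-\mathrm{Im}\,\overline G_{nn}=\sum_m\Gamma_m|\overline G_{mn}|^2>0$, the fraction of levels in $[-\varepsilon,\varepsilon]$ is of order $\varepsilon$. Relaxation therefore changes the exponent, including in the region where Ref. 4 finds no instability.

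Formula (3) has a simple meaning. Take a level on a site, labelled $0$, whose neighbours carry large fields, and set

$$x=\frac1{\Omega_1},\qquad y=\frac1{\Omega_{-1}},\qquad\Delta=\frac{I_0^4x^2+I_{-1}^4y^2}{\alpha}.\tag{4}$$

When the occupation of this level changes, relaxation of the two adjacent bonds gains the energy $\Delta$. One therefore expects the level to lie in $[-\varepsilon,\varepsilon]$ for a set of $\Omega_0$ of length $2(\varepsilon-\Delta)_+$. The densities of $x$ and $y$ are bounded and continuous, and at the origin they equal $\Gamma_{\pm1}/\pi$. The ellipse $\Delta\le s$ has area $\pi\alpha s/(I_{-1}^2I_0^2)$. Hence

$$p_0(0)\,\overline{2(\varepsilon-\Delta)_+}=(A_0+o(1))\,\varepsilon^2.\tag{5}$$

The work lies in showing that all other levels are negligible and that the rest of the lattice does not spoil this picture.

Below, $C$ and $c$ are positive constants that depend only on the parameters of the model. The vectors $e_n$ form the site basis, and all vectors are real.

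## 3. Stability of the ground state

The magnetic energy is $\min\mathrm{Tr}(hP)-\frac12\sum\Omega_n$, the minimum being over real symmetric matrices $0\le P\le1$. At fixed $P$ the best distortion is

$$t_n=I_n-I_n^2P_{n,n+1}/\alpha.\tag{6}$$

Up to the constant $-\frac12\sum\Omega_n$, the total energy is therefore $\mathcal E=\min_P\Phi(P)$, where

$$\Phi(P)=\sum_n\Omega_nP_{nn}+\sum_n\left(2I_nP_{n,n+1}-\frac{I_n^2}{\alpha}P_{n,n+1}^2\right).\tag{7}$$

From now on $h$ refers to an optimal distortion and $P$ is the projector onto its negative eigenspace. This $P$ minimizes $\Phi$ and satisfies (6).

Reversing the signs of all basis vectors to the right of $n$ changes only the term $2I_nP_{n,n+1}$ in (7). Hence $P_{n,n+1}\le0$. Since also $|P_{n,n+1}|\le\frac12$,

$$I_{\min}\le t_n\le t_*:=I_{\max}+I_{\max}^2/(2\alpha).$$

If $\Omega_n>0$, then $0\ge\langle Pe_n,he_n\rangle\ge\Omega_n\|Pe_n\|^2-2t_*\|Pe_n\|$. For $\Omega_n<0$ the analogous argument applies to $1-P$. Thus

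$$\|Pe_n\|\le\frac{2t_*}{\Omega_n}\quad(\Omega_n>0),\qquad\|(1-P)e_n\|\le\frac{2t_*}{|\Omega_n|}\quad(\Omega_n<0).\tag{8}$$

By (6), the two couplings adjacent to site $n$ differ from their bare values by $O(1/|\Omega_n|)$.

**Stability inequality.** Write $\|D\|_b^2=\alpha^{-1}\sum_nI_n^2D_{n,n+1}^2$. Expanding (7) and using (6), we obtain for every $0\le P'\le1$

$$0\le\Phi(P')-\mathcal E=\mathrm{Tr}\,h(P'-P)-\|P'-P\|_b^2.\tag{9}$$

Let $\phi$ be any unit vector, $\Pi$ the projector onto it, and $r=\|h\phi\|$. Consider the two trial states

$$P^{(s)}=(1-\Pi)P(1-\Pi)+s\Pi,\qquad s=0,1.$$

They satisfy

$$\mathrm{Tr}\,h(P^{(s)}-P)=-2\langle h\phi,P\phi\rangle+(\langle\phi,P\phi\rangle+s)\langle\phi,h\phi\rangle\le4r.$$

By (9), $\Phi(P^{(s)})\le\mathcal E+4r$ and $\|P^{(s)}-P\|_b\le2\sqrt r$. As $P^{(1)}-P^{(0)}=\Pi$, we get

$$\frac1\alpha\sum_nI_n^2k_n^2\le16\,\|h\phi\|,\qquad k_n=\phi_n\phi_{n+1}.\tag{10}$$

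**A form of (10) that involves only the fields.** For $3\le n\le N-2$ define

$$\kappa_n=\min\{1,\max(|\Omega_n|,\beta_n^+,\beta_n^-)\},\qquad\beta_n^\pm=\min\left(|\Omega_{n\pm1}|^{-1},|\Omega_{n\pm2}|\right).$$

Let $f=h\phi$. Multiplying the $n$th component of this equation by $\phi_n$ gives

$$|\Omega_n|\phi_n^2\le t_*(|k_{n-1}|+|k_n|)+|f_n|.\tag{11}$$

If $|\phi_{n+2}|\le(I_{\min}/2t_*)|\phi_n|$, the component $n+1$, multiplied by $\phi_n$, gives

$$\tfrac12I_{\min}\phi_n^2\le|\Omega_{n+1}||k_n|+|f_{n+1}|.$$

Otherwise $|\Omega_{n+2}|\phi_n^2\le C|\Omega_{n+2}|\phi_{n+2}^2$, and we use (11) at site $n+2$. The left side of $n$ is treated in the same way. In all cases

$$\kappa_n\phi_n^2\le C\sum_{|j-n|\le3}(|k_j|+|f_j|).$$

By (10), $\sum\kappa_n^2\phi_n^4\le C(r+r^2)$. This sum is also at most 1, so it is at most $Cr$. The Cauchy–Schwarz inequality now yields, for every unit vector $\phi$ and every set $X\subset[3,N-2]$,

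$$\Big(\sum_{n\in X}\phi_n^2\Big)^2\le C\,\|h\phi\|\sum_{n\in X}\kappa_n^{-2}.\tag{12}$$

For $u<1$, the event $\kappa_n\le u$ requires three independent conditions, each of probability $O(u)$. Therefore

$$\mathrm{Prob}(\kappa_n\le u)\le Cu^3,\qquad\overline{\kappa_n^{-2}}\le C,\qquad\overline{\kappa_n^{-4}\,\mathbf 1(\kappa_n^{-2}\le b)}\le Cb^{1/2}.\tag{13}$$

Variables $\kappa_n$ at mutual distances of at least 5 are independent.

**A Wegner-type estimate.** Wegner's argument$^{19}$ does not apply directly, because the couplings move with the fields. We use concavity instead.

Let $f$ be a concave function whose slope drops by at most $V$. Let $Z$ be the set of points $a$ with the following property: $f$ lies below two straight lines whose slopes differ by at least $\theta$ and whose values at $a$ are at most $f(a)+r$. Then

$$|Z|\le8Vr/\theta^2.\tag{14}$$

Indeed, take $w=4r/\theta$. The nonnegative function $2f(a)-f(a+w)-f(a-w)$ is at least $\theta w-2r=2r$ on $Z$, while its integral is at most $Vw^2$. If $a$ is restricted to an interval, only the drop of the slope on the $w$-neighbourhood of that interval matters.

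With all other variables fixed, $\mathcal E$ is concave in $\Omega_n$, with slopes in $[0,1]$. The trial states $P^{(0)}$ and $P^{(1)}$ provide two lines whose slopes differ by $\phi_n^2$. Hence

$$\big|\{\Omega_n:\text{ some ground state admits a unit }\phi\text{ with }\|h\phi\|\le r,\ \phi_n^2\ge\theta\}\big|\le32r/\theta^2.\tag{15}$$

**Barriers.** Call a triple of interior sites $B=\{4m+1,4m+2,4m+3\}$ a *$\lambda$-barrier* if its three fields have moduli at least $4t_*$ and the product of these moduli is at least $1/\lambda$. Integrating over the first two fields in $[4t_*,\lambda^{-1/3}]$, we find for small $\lambda$

$$\mathrm{Prob}(B\text{ is a }\lambda\text{-barrier})\ge c\,\lambda\ln^2(1/\lambda).\tag{16}$$

For $|E|\le t_*$, the restriction of $h-E$ to a barrier has the form $D(1+Y)$, where $D$ is the diagonal matrix of the fields and $\|Y\|\le3/4$. Its inverse therefore has norm at most $C$. By Cramer's rule, the corner elements of the inverse are at most $C\lambda$.

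A collection of barriers divides the remaining sites into *segments*. A segment $S$ together with its adjacent barriers will be called a *block* $\Lambda$. Eliminating the barrier sites from $h_\Lambda-E$ gives a Schur complement $F_S(E)$, with $dF_S/dE\le-1$. Eliminating all barrier sites from $h-E$ gives

$$F(E)=\bigoplus_SF_S(E)+R(E).\tag{17}$$

Here $R$ links neighbouring segments, and its element across a $\lambda$-barrier is $O(\lambda)$.

A vector $w$ on $S$ can be extended to a vector $\phi$ supported in $\Lambda$ by solving $(h-E)\phi=0$ on the adjacent barriers. Then $\|w\|\le\|\phi\|\le C\|w\|$. The vector $(h-E)\phi$ equals $F_S(E)w$ on $S$, is $O(\lambda\|w\|)$ on the first site beyond each barrier, and vanishes elsewhere.

## 4. Upper bound for the density of states

We now prove (i). Fix a small $\sigma>0$ and put

$$L=\ln\frac1\varepsilon,\qquad\lambda=\varepsilon L^{-1/4},\qquad\ell=\lceil\varepsilon^{-1}L^{-1/4}\rceil,\qquad b=\frac\sigma\varepsilon,\qquad u=b^{-1/2}.$$

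The symbols $O$ and $o$ refer to $\varepsilon\to0$ at fixed $\sigma$. The constants $C$ do not depend on $\sigma$.

**Reduction to blocks.** Cut the chain at all $\lambda$-barriers. By (17) and the monotonicity of $F_S$,

$$F(\varepsilon)\ge\bigoplus_SF_S(\varepsilon'),\qquad F(-\varepsilon)\le\bigoplus_SF_S(-\varepsilon'),\qquad\varepsilon'=\varepsilon+C\lambda.$$

The inertia of a symmetric matrix is the sum of the inertias of an invertible principal submatrix and of its Schur complement. The barriers have no eigenvalues in $[-t_*,t_*]$. Hence the number of eigenvalues of $h$ in $[-\varepsilon,\varepsilon]$ is at most the total number of eigenvalues of the matrices $h_\Lambda$ in $[-\varepsilon',\varepsilon']$.

We call the corresponding normalized eigenvectors of $h_\Lambda$ *low modes*. A low mode with eigenvalue $E$ satisfies

$$\|(h-E)\phi\|\le C\lambda,\qquad\|h\phi\|\le2\varepsilon.\tag{18}$$

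**Irregular blocks.** Call a site *weak* if $\kappa_n<u$. Call a block *regular* if it lies in $[3,N-2]$, has at most $\ell$ sites, and the sum of $\kappa_n^{-2}$ over its non-weak sites is at most $35b$.

A site $n$ farther than $\ell+3$ from the ends can belong to an irregular block only in two ways.

The first is that the $\lfloor\ell/3\rfloor$ sites on one side of $n$ contain no barrier. By (16) this has probability at most $2e^{-cL^{3/2}}$.

The second is that the sum of $\kappa_j^{-2}$ over the non-weak sites of $[n-\ell,n+\ell]$ exceeds $35b$. Split this sum into the five residue classes modulo 5. By (13), each class has mean at most $C\ell$, which is less than $b$ for small $\varepsilon$. Bennett's inequality$^{20}$ states that independent $X_i\in[0,b]$ with $\sum\overline{X_i^2}\le V$ obey

$$\mathrm{Prob}\Big(\sum(X_i-\overline{X_i})\ge s\Big)\le(eV/sb)^{s/b}.$$

With $s=6b$ and $V=C\ell b^{1/2}$ this gives the probability $O(\varepsilon^3)$.

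Each site lies in at most two blocks. Irregular blocks thus contribute on average at most $O(\varepsilon^3)N+O(\ell)$ low modes.

**Regular blocks.** By (12) and (18), a low mode of a regular block has weight at most

$$\eta:=C\sqrt\sigma$$

outside the weak sites. We take $\sigma$ so small that $\eta<1/3$. By orthonormality, a regular block with $k$ weak sites has at most $k/(1-\eta)$ low modes. For $k\ge1$ there are three cases.

(a) *The block contains two weak sites at a distance other than 2.* Then $k$ is at most three times the number of such pairs. Two given sites are both weak with probability $O(u^6)$ if their distance is at least 5. For distances 3 and 4 the probability is $O(u^5)$, since there are two conditions at the sites themselves, two outside and one in between. For distance 1, six consecutive fields must be smaller than $u$ in modulus. The mean number of low modes per site is therefore

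$$O(u^5+\ell u^6)=O(\varepsilon^{5/2}+\varepsilon^2L^{-1/4})=o(\varepsilon^2).$$

(b) *The only weak sites are $n$ and $n+2$.* There are at most two low modes. Each has weight at least $1/3$ on one of the two sites, say $n$. The conditions $|\Omega_{n+2}|<u$, $\beta_n^-<u$ and $\beta_{n+2}^+<u$ do not involve $\Omega_n$, and together they have probability $O(u^3)$. By (15), integration over $\Omega_n$ gives a further factor $O(\varepsilon)$. The contribution per site is $O(\varepsilon^{5/2})$.

(c) *There is exactly one weak site.* There is at most one low mode, and it has weight at least $1-\eta$ on that site.

**The contribution of case (c).** Label the site $0$ and fix all variables except $\omega=\Omega_0$. Let $J$ be the set of $\omega$ for which some ground state admits a unit vector $\phi$ obeying (18) with $|E|\le\varepsilon'$ and $\phi_0^2\ge1-\eta$. We estimate $|J|$ for small $\eta$.

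Let $\psi$ be any unit vector with $\|h\psi\|\le2\varepsilon$ and $\psi_0^2\ge1-C\eta$. By (10), $|\psi_{\pm1}|\le C\sqrt\varepsilon$, and so $|\omega|\le C\sqrt\varepsilon$ by (11). The component of $h\psi$ at site 1 gives

$$|\Omega_1\psi_0\psi_1+t_0|\le C\sqrt\eta.$$

Hence $|x|\le C\sqrt\varepsilon$, and $|t_0-I_0|\le C\sqrt\varepsilon$ by (8). The same holds on the left. It follows that

$$\frac1\alpha\sum_nI_n^2(\psi_n\psi_{n+1})^2\ge\Delta-C\sqrt\eta\,\varepsilon.\tag{19}$$

In particular, $J\subset[-C\sqrt\varepsilon,C\sqrt\varepsilon]$, and $J$ is empty unless $|x|,|y|\le C\sqrt\varepsilon$.

Cover $J$ by the sets $J_0$, $J_+$ and $J_-$ on which $|E|\le\lambda/\eta$, $E>\lambda/\eta$ and $E<-\lambda/\eta$, respectively. By (15), $|J_0|=o(\varepsilon)$.

On $J_+$ we have $E\|P\phi\|\le\|(h-E)P\phi\|\le C\lambda$, so $\|P\phi\|\le C\eta$. Let $\psi$ be the normalization of $(1-P)\phi$. It satisfies the hypotheses of (19), and $\langle\psi,h\psi\rangle\le\varepsilon+C\lambda$. By (9) and (19), the projector $P'=P+|\psi\rangle\langle\psi|$ obeys

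$$0\le\Phi(P')-\mathcal E\le d:=\varepsilon-\Delta+C\sqrt\eta\,\varepsilon.$$

Moreover $P'_{00}\ge1-C\eta$ and $P_{00}\le C\eta$.

Take $\omega'<\omega$ in $J_+$. Use the state $P'$ belonging to $\omega$ as a trial state at $\omega'$, and the ground state belonging to $\omega'$ as a trial state at $\omega$. This gives

$$\mathcal E(\omega')\le\mathcal E(\omega)+d-(1-C\eta)(\omega-\omega'),\qquad\mathcal E(\omega)\le\mathcal E(\omega')+C\eta(\omega-\omega').$$

Adding the two inequalities, we find $\omega-\omega'\le d/(1-2C\eta)$. The set $J_-$ is treated in the same way, by removing the normalization of $P\phi$. Thus, for small $\varepsilon$,

$$|J|\le2(\varepsilon-\Delta)_++C\sqrt\eta\,\varepsilon.$$

We integrate over $|x|,|y|\le C\sqrt\varepsilon$ and use (5). Case (c) occurs at site $0$ with probability at most $(A_0+C\sqrt\eta+o(1))\varepsilon^2$. Summing over the sites and letting $N\to\infty$, then $\varepsilon\to0$, and then $\sigma\to0$ proves (i).

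## 5. Lower bound and the exact slope

Let $Q$ be the spectral projector of $h$ onto $[-\varepsilon,\varepsilon]$. Since $\mathrm{Tr}\,Q=\sum_nQ_{nn}$, it suffices to bound $\overline{Q_{00}}$ from below for a site $0$ far from the ends. We regard the fields as part of an infinite sequence and count the triples from site $0$. We consider only realizations with $\Delta\le\varepsilon$, so that $|x|,|y|\le C\sqrt\varepsilon$.

**The chain beyond site 1.** Put $\lambda_i=2^{-i}i^{-1/2}$. By (16), the interval $(2^i,2^{i+1})$ contains no $\lambda_i$-barrier with probability at most $e^{-ci^{3/2}}$.

For $n=2,3$ replace $\kappa_n$ by $\min(1,|\Omega_n|)$; this does not invalidate (12). By the Borel–Cantelli lemma, (13) and the strong law of large numbers, there is almost surely an index $i_0$ such that for all $i\ge i_0$:

- the interval $(2^i,2^{i+1})$ contains a $\lambda_i$-barrier, the first of which we call $B_i$;
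- $\sum_{n=2}^{2^{i+1}}\kappa_n^{-2}\le C2^i$.

We take the smallest such $i_0$ that exceeds a large fixed constant. It depends only on $\Omega_2,\Omega_3,\dots$

Make the mirror construction on the left, and let $\mathcal G_K$ be the event that both indices are at most $K$. This event is independent of $\Omega_0$, $\Omega_{\pm1}$ and the $I_n$, and its probability tends to 1 as $K\to\infty$. We work on $\mathcal G_K$. In this section $O$ and $o$ may depend on $K$, and $\varepsilon$ is so small that $|x|,|y|\le\lambda_K$.

Let $S_i$ be the segment between $B_{i-1}$ and $B_i$, with $S_{i_0}$ starting at site 2. Let $F_i$ be its Schur complement at $E=0$. Extend a vector $w$ on $S_i$ to a vector $\phi$ as in Section 3. For $i=i_0$ put in addition $\phi_1=-xt_1w_2$, which makes $(h\phi)_1=0$. Inequality (12) with $X=S_i$ gives

$$c\,2^{-i}\|w\|\le\|h\phi\|\le\|F_iw\|+C\lambda_i\|w\|.$$

Because $i_0$ is large, it follows that $\|F_i^{-1}\|\le C2^i$.

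Choose the smallest $m$ with $2^m\ge\varepsilon^{-2}$. Let $h^+$ be the restriction of $h$ to the interval from site 2 to the last site of $B_m$. Consider the equation $h^+v=e_2$, and let $w_i$ be the part of $v$ on $S_i$. By (17), and since $2^i\lambda_i$ is small,

$$\|w_i\|\le C2^{i_0}\delta_{i,i_0}+\tfrac18\left(\|w_{i-1}\|+\|w_{i+1}\|\right),\qquad w_{i_0-1}=w_{m+1}=0.$$

Taking the maximum of $2^i\|w_i\|$ over $i$, we obtain $\|w_i\|\le C4^{i_0}2^{-i}$. The same argument with zero right-hand side shows that $h^+$ is invertible. On a barrier, $v$ is bounded by a constant times its values on the adjacent segments. Thus, in every ground state and for every $\Omega_0$,

$$\sum_{j\ge R}v_j^2\le C_KR^{-2}\qquad(R\ge2).\tag{20}$$

In particular $g_+:=v_2$ is bounded, and the last component of $v$ is $O(\varepsilon^2)$. We write $v^+=v$, and define $v^-$ and $g_-$ in the same way on the left. The construction fits into the chain for all but $O(\varepsilon^{-2})$ positions of site $0$.

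**A level on site 0.** Define

$$\phi=e_0-\frac{t_0\,(e_1-t_1v^+)}{\Omega_1-t_1^2g_+}-\frac{t_{-1}\,(e_{-1}-t_{-2}v^-)}{\Omega_{-1}-t_{-2}^2g_-}.$$

Direct substitution gives $\phi=e_0+O(\sqrt\varepsilon)$ and $h\phi=Ee_0+O(\varepsilon^2)$, where

$$E=\Omega_0-\frac{t_0^2}{\Omega_1-t_1^2g_+}-\frac{t_{-1}^2}{\Omega_{-1}-t_{-2}^2g_-}.\tag{21}$$

Fix $0<\eta\le\frac12$. If $|E|\le(1-\eta)\varepsilon$, then $\|(h-E)\phi\|=O(\varepsilon^{3/2})$. Consequently $\|(1-Q)\phi\|=o(1)$, and

$$Q_{00}\ge1-o(1).\tag{22}$$

Put $\omega_*=I_0^2x+I_{-1}^2y$. By (8), (20) and (21),

$$|E-(\Omega_0-\omega_*)|\le C_K\Delta.\tag{23}$$

Fix $K$ with $\mathrm{Prob}(\mathcal G_K)\ge\frac12$, and assume $C_K\ge1$. The conditions $\Delta\le\varepsilon/(4C_K)$ and $|\Omega_0-\omega_*|\le\varepsilon/4$ hold with probability at least a positive constant times $\varepsilon^2$. They imply $|E|\le\varepsilon/2$. Together with (22), this proves (ii).

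**The exact slope.** Now let $K$ be arbitrary, and let $\Omega_0$ range over the window $|\Omega_0-\omega_*|\le(C_K+1)\varepsilon$. In this window $\|h\phi\|=O(\varepsilon)$. Expanding (21) and using (8), we get

$$E-\Omega_0=-t_0^2x-t_{-1}^2y-I_0^2I_1^2x^2g_+-I_{-1}^2I_{-2}^2y^2g_-+O(\varepsilon^{3/2}).\tag{24}$$

We must find how much the right-hand side can vary within the window.

Consider first $t_0$, and suppose $x>0$. Put $\chi=P\phi$. Then $\|h\chi\|=O(\varepsilon)$ and $|\chi_0|\le1+O(\sqrt\varepsilon)$. By (8), $P_{01}=\chi_1+O(|x|\sqrt\varepsilon)$.

The vector $\tilde v=v^+-xt_1g_+e_1$ is bounded and satisfies $h\tilde v=e_2+O(\sqrt\varepsilon)$. Hence

$$\chi_2=\langle h\chi,\tilde v\rangle+O(\sqrt\varepsilon)=O(\sqrt\varepsilon).$$

The component of $h\chi$ at site 1 now gives

$$0\le-P_{01}\le|x|\left(I_0+O(\sqrt\varepsilon)\right).$$

For $x<0$ the same bound follows from $\chi=(1-P)\phi$. By (6), $t_0^2x$ stays in an interval of length $2I_0^4x^2/\alpha+O(\varepsilon^{3/2})$ that does not depend on $\Omega_0$. The first two terms of (24) together therefore vary by at most $2\Delta+O(\varepsilon^{3/2})$.

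Consider next $g_+$. This is the only place where we need the $I_n$ to have densities. Let $\mathcal M$ be the set of all ground states for all $\Omega_0$ in the window. At the single value $\Omega_0=\omega_*$, every state of $\mathcal M$ has energy at most $\mathcal E+O(\varepsilon)$.

Fix $j\ge2$; note that $\omega_*$ does not depend on $I_j$. For each $P$, the function (7) is concave in $I_j$, with slope

$$2P_{j,j+1}-2I_jP_{j,j+1}^2/\alpha.$$

This slope is bounded on bounded intervals. Since $P_{j,j+1}\le0$, two states whose elements $P_{j,j+1}$ differ by $\theta$ have slopes that differ by at least $2\theta$. Their tangent lines lie above the concave function $\mathcal E$. By (14), the values of $I_j$ for which $\mathcal M$ contains two such states form a set of measure $O(\varepsilon/\theta^2)$. As the law of $I_j$ has a density, the probability of this set tends to zero, uniformly in $N$ and in the other variables.

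Thus, for fixed $R$ and $\theta$, with probability $1-o(1)$ each coupling $t_j$ with $2\le j\le R$ varies over $\mathcal M$ by at most $C\theta$. For two states of $\mathcal M$, the resolvent identity and (20) then give

$$|g_+-g_+'|=|\langle v,(h'^+-h^+)v'\rangle|\le C_K(\theta+R^{-2}).$$

Choose $\theta$ and $R$ so that the right-hand side is at most $\eta$, and do the same for $g_-$.

Conditionally on the fields other than $\Omega_0$ and on $I_{-1},I_0$, we have shown the following with probability $1-o(1)$. The quantity $E-\Omega_0$ in (24) stays in a fixed interval of length $2\Delta+C\eta\varepsilon$, where $C$ does not depend on $K$. Hence $|E|\le(1-\eta)\varepsilon$ on a set of $\Omega_0$ of length at least $2(\varepsilon-\Delta)-C\eta\varepsilon$. By (23), this set can be taken inside the window. From (22) and (5),

$$\overline{Q_{00}}\ge\left(A_0\,\mathrm{Prob}(\mathcal G_K)-C\eta-o(1)\right)\varepsilon^2.$$

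Summing over the sites and letting $N\to\infty$, $\varepsilon\to0$, $\eta\to0$ and $K\to\infty$, we obtain $\liminf\nu_-(\varepsilon)/\varepsilon^2\ge A$. Together with (i), this proves (iii).

## 6. Thermodynamic quantities at low temperatures

Let the lattice be held in its ground state configuration, and measure the temperature $T$ in energy units. With $z=E/2T$, the entropy $s$, the specific heat $c$ and the susceptibility $-\chi_{zz}$ are the integrals of $\overline{\rho(E)}$ against

$$\ln(2\cosh z)-z\tanh z,\qquad\frac{z^2}{\cosh^2z},\qquad\frac1{4T\cosh^2z},$$

respectively [Eqs. (15), (16) and (18) of Ref. 4].

These functions are even and decay exponentially, and $\nu_+(\varepsilon)\le C\varepsilon^2$ for all $\varepsilon$. We may therefore integrate by parts and use dominated convergence. Under the condition of (iii), as $T\to0$,

$$s\simeq\tfrac92\zeta(3)AT^2,\qquad c\simeq9\zeta(3)AT^2,\qquad-\chi_{zz}\simeq2\ln2\;AT.\tag{25}$$

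Here we used $\int_0^\infty z\cosh^{-2}z\,dz=\ln2$ and $\int_0^\infty z^3\cosh^{-2}z\,dz=\frac98\zeta(3)$.

For non-random $I_n$, statements (i) and (ii) give the same powers of $T$, with constants bounded above and below. Indeed, for a sufficiently small fixed $a>0$, a fraction of order $T^2$ of the levels satisfies $aT<|E|\le T$.

On the non-random lattices of Ref. 4, by contrast, $s$ and $c$ are linear in $T$, and $\chi_{zz}$ tends to a nonzero constant.

## 7. Summary

We have treated the spin-Peierls problem for the periodic nonuniform spin-½ isotropic XY chain in a Lorentzian field without restricting the lattice distortion. For every stiffness, mean field and nonzero strength of disorder, the relaxed lattice produces a linear pseudogap. The complete suppression of the instability by a random field is thus a consequence of admitting only non-random distortions. The levels that remain near zero energy sit on single sites between two large fields, and they lead to the closed formula (3).

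Several questions remain open. For strictly non-random bare couplings we have determined the exponent, but formula (3) is proved only as an upper bound on the slope. To obtain equality one would have to exclude degenerate ground states of the half-infinite chain with different values of $g_\pm$. Formulas (25) refer to a lattice that does not readjust with temperature. We have also not estimated the width of the pseudogap, nor decided whether any long-range dimerization survives in the relaxed lattice.
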